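\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{question}{Question}

\begin{document}

\title[Hopf vector fields and the Sasaki metric]{Lipschitz minimality of Hopf vector fields for the Sasaki metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of DeTurck, Gluck and Storm, Hopf vector fields minimize the Lipschitz constant in their homotopy class when the unit tangent bundle of $\S^n$ carries the metric induced by $\S^n\times\S^n$.
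We study the same problem for the Sasaki metric, where the outcome depends on the radius of the sphere.
Hopf vector fields are the only minimizers on the unit sphere, they are minimizers for every radius $r\ge1/\sqrt2$, and they are not minimizers on small spheres.
The first statement follows from a rigidity theorem for maps from $\S^n$ to the Grassmannian of oriented $2$-planes.
\end{abstract}


\maketitle

\section{Introduction}

Throughout, $n\ge3$ is odd and $\S^n\subset\R^{n+1}$ is the unit sphere.
Its unit tangent bundle is
\[
V=\{(x,y)\in\S^n\times\S^n\mid \ip xy=0\}.
\]
Each orthogonal complex structure $J$ on $\R^{n+1}$ defines a \emph{Hopf vector field} $H_J\colon\S^n\to V$, $H_J(p)=(p,Jp)$.
DeTurck, Gluck and Storm found the following extremal property of these maps \cite[Theorems~B and~C]{DGS}.

\begin{theorem*}[DeTurck--Gluck--Storm]
Equip $V$ with the metric induced by $\S^n\times\S^n$ and let $F\colon\S^n\to V$ be homotopic to $H_J$.

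Then the Lipschitz constant of $F$ is at least $\sqrt2$.
Equality holds if and only if $F$ agrees with $H_J$ up to isometries of domain and range.
\end{theorem*}

They also prove that the Hopf projections minimize the Lipschitz constant, and they expect the same of many other natural maps.
Wen \cite{We} confirmed this for the multiplication of unit complex numbers, quaternions and octonions.

The standard metric on a unit tangent bundle, however, is the Sasaki metric.
For this metric the optimality of Hopf vector fields has been examined with respect to volume and energy, with mixed results:
\begin{itemize}[label=$\triangleright$]
\item on $\S^3$ they minimize the volume \cite{GZ} and the energy \cite{HKW} among unit vector fields;
\item for $n\ge5$ they do not minimize the volume \cite{Jo,Pe};
\item for $n\ge5$ they are unstable for the energy \cite{Wo};
\item for $n\ge5$ their stability for the volume depends on the radius of the sphere \cite{BG}.
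\end{itemize}

The theorem above is derived from a statement about the diagonal in $\S^n\times\S^n$.
Its lower bound comes from a pair of points $(x,y)$ and $(-x,-y)$ in the image of $F$, which are at distance $\sqrt2\,\pi$ in the product.
Their Sasaki distance is only $\pi$, because an orbit of the geodesic flow joins them.
So this argument does not decide the following question, and we know of no earlier answer.

\begin{question}
Do Hopf vector fields minimize the Lipschitz constant in their homotopy class as maps from a round sphere to its unit tangent bundle with the Sasaki metric?
\end{question}

We show that they do if the radius is at least $1/\sqrt2$, and that they do not if the radius is small.

On $V$ put $\alpha=\ip{\dd x}{y}$, and let $\dd x^\perp=\dd x-\alpha y$ and $\dd y^\perp=\dd y+\alpha x$ be the components of $\dd x$ and $\dd y$ orthogonal to $x$ and $y$.
The unit tangent bundle of the sphere of radius $r$, with its Sasaki metric, is isometric to $V$ with
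\[
g_r=r^2\lvert\dd x\rvert^2+\lvert\dd y^\perp\rvert^2 .
\]
We keep the unit sphere as the domain of all maps, since rescaling the domain changes all Lipschitz constants by the same factor.
For $e\in T_p\S^n$ we have $H_J^*g_r(e,e)=(1+r^2)\lvert e\rvert^2-\ip{e}{Jp}^2$.
Hence $H_J\colon\S^n\to(V,g_r)$ has Lipschitz constant $\sqrt{1+r^2}$.

Let $G$ be the Grassmannian of oriented $2$-planes in $\R^{n+1}$, and write $[z]\in G$ for the plane spanned by a frame $z\in V$.
This projection is a circle bundle whose fibers are the orbits of the geodesic flow.
We give $G$ the metric $\lvert\dd x^\perp\rvert^2+\lvert\dd y^\perp\rvert^2$, so that $(V,g_1)\to G$ is a Riemannian submersion.
The \emph{degree} of a map $F=(x,y)\colon\S^n\to V$ is the common degree of the homotopic maps $x$ and $y$.
Since $n\ge3$, every map $\S^n\to G$ has a lift to $V$, unique up to homotopy, and we define its degree to be that of a lift.

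Our first result needs no control in the direction of the geodesic flow.

\begin{theorem}\label{thm.A}
Let $\phi\colon\S^n\to G$ be a $\sqrt2$-Lipschitz map of odd degree.

Then $\phi=[H_J\circ R]$ for some orthogonal complex structure $J$ and some $R\in\mathrm O(n+1)$.
\end{theorem}

The map $[H_J]$ is the Hopf projection onto a complex projective space of half the dimension of $G$.
For maps with values in this subspace, Theorem~\ref{thm.A} is contained in \cite[Theorem~A]{DGS}.
The general case settles the question for the unit sphere, including uniqueness:

\begin{corollary*}
Let $F\colon\S^n\to(V,g_1)$ be a $\sqrt2$-Lipschitz map of nonzero degree.

Then $F=H_J\circ R$ for some orthogonal complex structure $J$ and some $R\in\mathrm O(n+1)$.
\end{corollary*}

The metric induced by $\S^n\times\S^n$ is $g_1+\alpha^2$, so the corollary implies the theorem quoted at the beginning.
For $r\ne1$ the geodesic flow does not preserve $g_r$, and a different argument is needed.

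\begin{theorem}\label{thm.B}
Let $r\ge1/\sqrt2$ and let $F\colon\S^n\to(V,g_r)$ be a Lipschitz map of odd degree.

Then the Lipschitz constant of $F$ is at least $\sqrt{1+r^2}$.
\end{theorem}

Some lower bound on the radius is necessary.

\begin{theorem}\label{thm.C}
Let $F_0\colon\S^n\to V$ be continuous and let $\eps>0$.

Then there are $r_0>0$ and a smooth map $F$ homotopic to $F_0$ such that $F\colon\S^n\to(V,g_r)$ is $\eps$-Lipschitz for all $r\le r_0$.
\end{theorem}

Taking $F_0=H_J$ and $\eps=1$ gives the negative answer for small spheres.
We do not determine the exact set of radii for which minimality fails, and we prove uniqueness only for $r=1$.

\section{Proof of Theorem~\ref{thm.A}}

We first prove two results of Borsuk--Ulam type.
Let a finite group $\Gamma$ act freely on a manifold $X$, and let it act on a manifold $Y$ preserving a closed submanifold $\Delta$ of codimension $\dim X$.
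Suppose that $f\colon X\to Y$ is equivariant and that $f^{-1}(\Delta)$ is compact.
We write $I(f,\Delta)\in\Z_2$ for the parity of the number of $\Gamma$-orbits in $f^{-1}(\Delta)$, counted after a small equivariant perturbation that makes $f$ transversal to $\Delta$.
This is the usual mod~$2$ intersection number of a section of the bundle $(X\times Y)/\Gamma\to X/\Gamma$ with $(X\times\Delta)/\Gamma$.
It depends only on the restriction of $f$ to a neighborhood of $f^{-1}(\Delta)$.
It is invariant under equivariant homotopies during which the preimage of $\Delta$ stays in a compact set.

For $k\ge1$ put
\[
X_1=\{(p,q)\in\S^k\times\S^k\mid p\ne q\},\qquad Y_1=(\S^k\times\S^k)^2,\qquad \Delta_1=\{(w,-w)\}\subset Y_1,
\]
where $\Z_2$ acts on $X_1$ and on $Y_1$ by exchanging the two entries.
The next lemma is a version of the key lemma of \cite{DGS}, whose proof there is credited to Sullivan.

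\begin{lemma}\label{lem.pairs}
Let $F=(x,y)\colon\S^k\to\S^k\times\S^k$ be continuous, with $x$ and $y$ of odd degree.
Let $\Psi\colon\S^k\times\S^k\to\S^k\times\S^k$ be homotopic to $(p,q)\mapsto F(p)$.

Then $I(F\times F,\Delta_1)=1$, and there are $p,q\in\S^k$ with $\Psi(p,q)=-\Psi(q,p)$.
\end{lemma}

\begin{proof}
The equivariant map $(p,q)\mapsto(\Psi(p,q),\Psi(q,p))$ is defined on all of $\S^k\times\S^k$ and misses $\Delta_1$ on the diagonal.
Its intersection number with $\Delta_1$ is therefore defined and depends only on the homotopy class of $\Psi$.
It remains to compute $I(F\times F,\Delta_1)$ for one map $F$ in each homotopy class.

Choose pairwise disjoint closed discs $D_1,\dots,D_d,D_1',\dots,D'_{d'}\subset\S^k$, where $d=\lvert\deg x\rvert$ and $d'=\lvert\deg y\rvert$, and fix $a\in\S^k$.
We may assume that $x$ maps the interior of each $D_j$ diffeomorphically onto $\S^k\setminus\{a\}$ and equals $a$ elsewhere, and likewise for $y$ and the discs $D'_l$.
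If $F(p)=-F(q)$, then one of the two points lies in some $D_j$ and the other in some $D'_l$.
For $(p,q)\in D_j\times D'_l$ the equation reads $x(p)=-a$, $y(q)=-a$.
It has exactly one solution, and this solution is transversal.
Hence there are $dd'$ orbits, an odd number.
\end{proof}

We regard the points of $G$ also as oriented great circles $C\subset\S^n$.
The same circle with the opposite orientation is denoted by $\bar C$.

\begin{lemma}\label{lem.circles}
Let $F\colon\S^n\to V$ have odd degree and let $h\colon G\to\R$ be continuous with $h(\bar C)=-h(C)$.
Let $\Psi\colon\{(C,p)\mid p\in C\}\to V$ be continuous with $\Psi(\bar C,p)=\Psi(C,p)$, and homotopic through such maps to $(C,p)\mapsto F(p)$.

Then there are $C\in G$ and $p,q\in C$ with $h(C)=0$ and $\Psi(C,p)=-\Psi(C,q)$.
\end{lemma}

\begin{proof}
Put
\[
X=\{(C,p,q)\mid p,q\in C,\ p\ne q\},\qquad Y=V\times V\times\R,\qquad \Delta=\{(w,-w,0)\}\subset Y.
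\]
Both $\dim X$ and the codimension of $\Delta$ equal $2n$.
Let $\Gamma=\Z_2\times\Z_2$.
Its first generator exchanges $p$ with $q$ and exchanges the two copies of $V$.
Its second generator reverses $C$ and acts by $-1$ on $\R$.
The map
\[
f(C,p,q)=(\Psi(C,p),\Psi(C,q),h(C))
\]
is equivariant, and it suffices to show that $I(f,\Delta)=1$.

Since $\dim V=2n-1>n$, transversality allows us to assume, after a homotopy, that $F(-p)\ne-F(p)$ for all $p$.
We deform $f$ to $f_0(C,p,q)=(F(p),F(q),0)$.
All maps in this homotopy extend continuously to the set $\{p=q\}$ and miss $\Delta$ there, so $I(f,\Delta)=I(f_0,\Delta)$.

The set $f_0^{-1}(\Delta)$ lies in the open part of $X$ where $q\ne\pm p$.
In this part, each $\Gamma$-orbit contains exactly two triples for which the shorter arc of $C$ runs from $p$ to $q$.
They are exchanged by the product of the two generators.
Hence $I(f_0,\Delta)=I(f_1,\Delta)$ for the map
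\[
f_1\colon X_1\to Y,\qquad f_1(p,q)=(F(p),F(q),0),
\]
where $k=n$ and $\Z_2$ acts on $Y$ by $(w,w',t)\mapsto(w',w,-t)$.

For $w=(x,y)\in V$ and $t\in\R$ put $\kappa(w,t)=\big(x,(y+tx)/\sqrt{1+t^2}\big)$.
This is a diffeomorphism from $V\times\R$ onto an open subset of $\S^n\times\S^n$, and $\kappa(-w,t)=-\kappa(w,t)$.
In the coordinates $(w,t,w',t')$ given by $\kappa\times\kappa$, the submanifold $\Delta_1$ is defined by $w'=-w$ and $t'=t$.
Therefore the equivariant map
\[
\iota\colon Y\to Y_1,\qquad \iota(w,w',t)=(\kappa(w,t),\kappa(w',-t)),
\]
is transversal to $\Delta_1$, and $\iota^{-1}(\Delta_1)=\Delta$.
As $\iota\circ f_1=F\times F$, Lemma~\ref{lem.pairs} gives $I(f_1,\Delta)=I(F\times F,\Delta_1)=1$.
\end{proof}

From now on we identify $(x,y)\in V$ with $z=(x+iy)/\sqrt2$.
Then $V$ is a submanifold of the unit sphere $\S^{2n+1}\subset\Cx^{n+1}$, and the fibers of $V\to G$ are the circles $\{e^{i\theta}z\}$.
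The bracket $\ip\cdot\cdot$ always denotes the real inner product.
The \emph{horizontal part} of $\xi\in T_zV$ is $\xi^{\mathrm h}=\xi-\ip{\xi}{iz}iz$.
The image of $\xi$ in $TG$ has length $\sqrt2\,\lvert\xi^{\mathrm h}\rvert$.
We write $S(U)$ for the unit sphere of a linear subspace $U$.
We will often use the following elementary fact:
\begin{equation}\label{eq.tight}
\parbox{0.82\textwidth}{A $1$-Lipschitz curve $[0,\pi]\to\S^{2n+1}$ from $w$ to $-w$ has the form $t\mapsto\cos t\,w+\sin t\,w'$ with a unit vector $w'\perp w$.}
\end{equation}

Let $\phi$ be as in Theorem~\ref{thm.A}, and fix a Lipschitz lift $z\colon\S^n\to V$ of $\phi$.
To obtain one, approximate a continuous lift by a smooth map to $\Cx^{n+1}$, project its value at $p$ to the complex line determined by $\phi(p)$, and normalize.
For a Lipschitz curve $\gamma$ in $\S^n$ put
\[
\vartheta(\gamma)=\int\ip{(z\circ\gamma)'}{\,i\,z\circ\gamma}\,\dd t .
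\]
This quantity is continuous under uniform convergence of curves with bounded Lipschitz constants, because the derivatives $(z\circ\gamma)'$ then converge weakly in $L^2$.
The horizontal lifts of $\phi\circ\gamma$ are the curves
\[
t\mapsto\exp\big(-i\theta-i\vartheta(\gamma|_{[0,t]})\big)\,z(\gamma(t)),\qquad\theta\in\R .
\]
If $\gamma$ has unit speed, these curves are $1$-Lipschitz in $\S^{2n+1}$, since $\phi$ is $\sqrt2$-Lipschitz.

\begin{proposition}\label{prop.circle}
There are a $2$-plane $U\subset\R^{n+1}$ and a continuous function $\tau\colon S(U)\to\R$ such that $e^{-i\tau}z$ is a horizontal curve and is the restriction to $S(U)$ of a linear isometric embedding $\zeta\colon U\to\Cx^{n+1}$.
\end{proposition}

\begin{proof}
For an oriented great circle $C$ put $h(C)=\vartheta(C)/2\pi$.
Let $\tau_C\colon C\to\R$ be the Lipschitz function of mean value zero whose derivative along $C$ is $\ip{z'}{iz}-h(C)$.
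Define
\[
z_C=e^{-i\tau_C}z\colon C\to V,\qquad m_C=\frac1{2\pi}\int_Cz_C\ \in\Cx^{n+1}.
\]
These objects depend continuously on $C$.
Reversing $C$ changes the sign of $h(C)$ and leaves $\tau_C$, $z_C$ and $m_C$ unchanged.

If $h(C)=0$, then $z_C$ is horizontal and hence $1$-Lipschitz, so that $\ip{z_C(p)}{z_C(q)}\ge\ip pq$ for $p,q\in C$.
Integration over $q$ yields
\begin{equation}\label{eq.hemisphere}
\ip{z_C(p)}{m_C}\ge0\qquad\text{whenever }h(C)=0\text{ and }p\in C.
\end{equation}

We now push each loop $z_C$ slightly towards its mean value.
Let $\rho$ be the nearest point projection from a tubular neighborhood of $V\subset\Cx^{n+1}$ onto $V$.
Its differential at $w\in V$ is the orthogonal projection $P_w$ onto $T_wV$.
For small $s>0$ put
\[
\Psi_s(C,p)=\rho\big(z_C(p)+s\,m_C\big)=z_C(p)+s\,P_{z_C(p)}m_C+O(s^2),
\]
where the error is uniform in $(C,p)$.
Scaling first $s$ and then $\tau_C$ to zero deforms $\Psi_s$ to $(C,p)\mapsto z(p)$.
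By Lemma~\ref{lem.circles} there are $C$ and $p,q\in C$, depending on $s$, with $h(C)=0$ and $\Psi_s(C,p)+\Psi_s(C,q)=0$.
Taking the inner product of this equation with $m_C$ and using \eqref{eq.hemisphere}, we get
\[
s\,\lvert P_{z_C(p)}m_C\rvert^2+s\,\lvert P_{z_C(q)}m_C\rvert^2\le O(s^2).
\]
A subsequential limit as $s\to0$ gives $C$ and $p,q\in C$ such that, with $w=z_C(p)$,
\[
h(C)=0,\qquad z_C(q)=-w,\qquad P_wm_C=0 .
\]

Since $z_C$ is $1$-Lipschitz, we have $q=-p$.
Choose $e\in C$ orthogonal to $p$.
By \eqref{eq.tight} there are unit vectors $w_\pm$ with
\[
z_C(\cos t\,p\pm\sin t\,e)=\cos t\,w+\sin t\,w_\pm,\qquad 0\le t\le\pi.
\]
Both curves lie in $V$, so $w_\pm\in T_wV$.
Hence $m_C=(w_++w_-)/\pi$ belongs to $T_wV$, and $P_wm_C=0$ implies $w_-=-w_+$.
Thus $z_C$ is the restriction of a linear isometric embedding of the plane $U$ spanned by $C$.
\end{proof}

This single circle controls the whole map.

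\begin{proposition}\label{prop.lift}
The map $\phi$ has a lift $\zeta\colon\S^n\to V$ which is $1$-Lipschitz as a map to $\S^{2n+1}$.
\end{proposition}

\begin{proof}
Let $U$, $\tau$ and $\zeta\colon U\to\Cx^{n+1}$ be as in Proposition~\ref{prop.circle}.
Since $\zeta|_{S(U)}$ is horizontal, we have $\zeta(U)\perp i\zeta(U)$.

Suppose that two geodesics leave a point of $\S^n$ with velocities $e_1,e_2$, and that their images under $\phi$ have lifts which leave a common point of $V$ with velocities $\xi_1,\xi_2$.
Comparing distances at time $t$ and letting $t\searrow0$, we find
\begin{equation}\label{eq.angle}
\lvert\xi_1^{\mathrm h}-\xi_2^{\mathrm h}\rvert\le\lvert e_1-e_2\rvert .
\end{equation}

A \emph{meridian} is a half great circle $t\mapsto\cos t\,u+\sin t\,e$, $0\le t\le\pi$, with $u\in S(U)$.
We call it \emph{tight} if the horizontal lift $\lambda$ of $\phi$ along it which starts at $\zeta(u)$ ends at $-\zeta(u)$.
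In this case \eqref{eq.tight} gives
\[
\lambda(\cos t\,u+\sin t\,e)=\cos t\,\zeta(u)+\sin t\,\lambda(e),\qquad\lambda(e)\perp\Cx\,\zeta(u).
\]
Let $v\in S(U)$ be orthogonal to $u$.
By \eqref{eq.angle} we have $\lvert\lambda(e)\mp\zeta(v)\rvert\le\lvert e\mp v\rvert$ for both signs, that is, $\ip{\lambda(e)}{\zeta(v)}=\ip ev$.
Hence every point $c$ of a tight meridian satisfies
\begin{equation}\label{eq.split}
\ip{\lambda(c)}{\zeta(u')}=\ip{c}{u'}\qquad\text{for all }u'\in U.
\end{equation}

\smallskip
\emph{Claim 1:} Every $c\in\S^n\setminus S(U)$ lies on a tight meridian.

\emph{Proof of Claim 1:}
For $u\in S(U)$ let $\gamma_u$ be the shortest arc from $u$ to $c$, and put $\theta(u)=\tau(u)+\vartheta(\gamma_u)$.
The horizontal lift along $\gamma_u$ which starts at $\zeta(u)$ ends at $e^{-i\theta(u)}z(c)$.
As $\theta$ is a continuous real function on a circle, there is a point $u$ with $\theta(u)=\theta(-u)$.
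Then $\gamma_u$ and $\gamma_{-u}$ together form a tight meridian.
\hfill\checkmark

\smallskip
For each $b\in S(U^\perp)$ choose a tight meridian through $b$, and let $\zeta(b)$ be the value of its lift at $b$.
By \eqref{eq.split} we have $\zeta(b)\perp\zeta(U)$.
We may therefore define $\zeta\colon\S^n\to\S^{2n+1}$ by
\[
\zeta(u+tb)=\zeta(u)+t\,\zeta(b)\qquad\text{for }u\in U,\ b\in S(U^\perp),\ t\ge0,\ \lvert u\rvert^2+t^2=1 .
\]

\smallskip
\emph{Claim 2:} The map $\zeta$ takes values in $V$ and lifts $\phi$.

\emph{Proof of Claim 2:}
Fix $b\in S(U^\perp)$ and let $D$ be the open $2$-dimensional hemisphere with boundary $S(U)$ and center $b$.
Since $\zeta|_D$ is continuous, it suffices to show that $\zeta(c)$ lies in the fiber over $\phi(c)$ for a dense set of points $c\in D$.
Let $\mu_0$ be the chosen meridian through $b$, with endpoints $\pm u_0$, and let $v\in S(U)$ be orthogonal to $u_0$.
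Suppose that $c\in D$ does not lie on the meridian through $b$ with endpoints $\pm v$.
Let $\mu$ be a tight meridian through $c$, with endpoints $\pm u_1$ and lift $\lambda$.
On $\mu$, both $\lambda$ and $\zeta$ are restrictions of linear maps, and they agree at $u_1$.
So we only have to show that they agree at one interior point of $\mu$.

If $u_1=\pm u_0$, the midpoint of $\mu$ is $e=\cos\beta\,v+\sin\beta\,b$ with $0<\beta<\pi$.
We have $\ip{\lambda(e)}{\zeta(v)}=\cos\beta$ by \eqref{eq.split}, and $\ip{\lambda(e)}{\zeta(b)}\ge\sin\beta$ by \eqref{eq.angle} at the point $u_0$.
Thus $\ip{\lambda(e)}{\zeta(e)}\ge1$, which means $\lambda(e)=\zeta(e)$.

If $u_1\ne\pm u_0$, then $\mu$ meets $\mu_0$ at a point $c'=\cos t\,u_0+\sin t\,b$ of $D$.
There we have $\lambda(c')=e^{i\delta}\zeta(c')$ for some $\delta\in\R$.
Because $\zeta(b)\perp\Cx\,\zeta(u_0)$, equation \eqref{eq.split} with $u'=u_0$ reads $\cos\delta\cos t=\cos t$.
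Hence $e^{i\delta}=1$ if $c'\ne b$.
If $c'=b$, consider the arcs from $b$ to $u_0$ and to $\pm u_1$.
Their horizontal lifts starting at $\zeta(b)$ have initial velocities $\zeta(u_0)$ and $\pm e^{-i\delta}\zeta(u_1)$.
Applying \eqref{eq.angle} for both signs, we obtain
\[
\ip{u_0}{u_1}=\ip{\zeta(u_0)}{e^{-i\delta}\zeta(u_1)}=\cos\delta\,\ip{u_0}{u_1}.
\]
Our assumption on $c$ excludes $\ip{u_0}{u_1}=0$, so again $e^{i\delta}=1$.
\hfill\checkmark

\smallskip
It remains to prove the Lipschitz bound.
Let $b,b'\in S(U^\perp)$.
Since $\dim U=2$, there is a point $u\in S(U)$ with $\ip{\zeta(b)-\zeta(b')}{i\zeta(u)}=0$.
By Claim~2, the arcs from $u$ to $b$ and to $b'$ have lifts which leave $\zeta(u)$ with velocities $\zeta(b)$ and $\zeta(b')$.
The difference of these velocities is horizontal, so \eqref{eq.angle} gives $\ip{\zeta(b)}{\zeta(b')}\ge\ip{b}{b'}$.
For arbitrary points $u+tb$ and $u'+t'b'$ of $\S^n$ we conclude that
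\[
\ip{\zeta(u+tb)}{\zeta(u'+t'b')}=\ip{u}{u'}+tt'\ip{\zeta(b)}{\zeta(b')}\ge\ip{u+tb}{u'+t'b'} .
\]
Hence $\zeta$ is $1$-Lipschitz.
\end{proof}

We have now reduced the problem to the product metric.
For degree one, the following lemma is the equality case of \cite[Theorem~B]{DGS}.
We include a proof which covers all odd degrees.

\begin{lemma}\label{lem.linear}
Let $x,y\colon\S^n\to\S^n$ have odd degree, and assume that the map $\zeta=(x+iy)/\sqrt2\colon\S^n\to\S^{2n+1}$ is $1$-Lipschitz.

Then $x$ and $y$ are restrictions of orthogonal linear maps.
\end{lemma}

\begin{proof}
Let $W\subset\R^{n+1}$ be a subspace of maximal dimension, possibly zero, such that $\zeta|_{S(W)}$ is the restriction of a linear map.
Suppose that $W\ne\R^{n+1}$.
For $u\in S(W)$ and $v\in S(W^\perp)$, fact \eqref{eq.tight} gives
\begin{equation}\label{eq.join}
\zeta(\cos t\,u+\sin t\,v)=\cos t\,\zeta(u)+\sin t\,\zeta(v),\qquad0\le t\le\pi.
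\end{equation}
The same formula holds for $x$, and $\lvert x\rvert=1$ forces $x(v)\perp x(u)$.
Thus $x$ is the join of an isometry on $S(W)$ with a map from $S(W^\perp)$ to a great sphere of the same dimension $k$.
The latter map has odd degree; if $k=0$, this means that it is bijective.
The same applies to $y$.
Hence there are $v,v'\in S(W^\perp)$ with $\zeta(v')=-\zeta(v)$, by Lemma~\ref{lem.pairs} if $k\ge1$ and trivially if $k=0$.
As $\zeta$ is $1$-Lipschitz, $v'=-v$.
By \eqref{eq.join}, the map $\zeta$ is then linear on $S(W\oplus\R v)$, contrary to the choice of $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
By Proposition~\ref{prop.lift} and Lemma~\ref{lem.linear}, the map $\phi$ has a lift $p\mapsto(Rp,R'p)$ with $R,R'\in\mathrm O(n+1)$.
Since $\ip{Rp}{R'p}=0$ for all $p$, the orthogonal map $J=R'R^{-1}$ is skew-symmetric.
Hence $J^2=-1$, and the lift is $H_J\circ R$.
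\end{proof}

\begin{proof}[Proof of the corollary]
Write $F=(x,y)$ and note that $x$ is $\sqrt2$-Lipschitz.
A classical argument, see \cite{Ol}, shows that $\deg x$ is odd.
Indeed, if $x(p)=x(-p)$ for some $p$, then the image of $x$ lies within distance $\pi/\sqrt2<\pi$ of $x(p)$, and the degree vanishes.
So there is no such $p$, and $x$ is homotopic to the normalization of $p\mapsto x(p)-x(-p)$.
This map is odd and has odd degree by Borsuk's theorem.

Now Theorem~\ref{thm.A} applies to $[F]$.
After precomposing with an isometry, we have $F=e^{i\tau}H_J$ for a Lipschitz function $\tau\colon\S^n\to\R$.
Consider a great circle on whose plane the $2$-form $\ip{J\,\cdot}{\cdot}$ vanishes.
Along it, $H_J$ is horizontal and $[F]$ has speed $\sqrt2$.
The $g_1$-speed of $F$ is therefore $\sqrt{2+(\tau')^2}$ almost everywhere, so $\tau$ is constant on this circle.
Any two points $p,q$ are joined by such circles to any unit vector orthogonal to $Jp$ and $Jq$.
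Hence $\tau$ is constant, and $F=H_J\circ(\cos\tau-\sin\tau\,J)$.
\end{proof}

\section{Proof of Theorem~\ref{thm.B}}

We replace horizontal lifts by a minimax argument on the Hilbert manifold
\[
\mathcal P=\big\{c\in H^1([0,1],V)\;\big|\;[c(0)]=[c(1)]\big\}.
\]
Define $\sigma\colon\mathcal P\to\R/2\pi\Z$ by $c(1)=e^{i\sigma(c)}c(0)$, and put
\[
E_r(c)=\frac1{\pi^2}\int_0^1g_r(\dot c,\dot c)\,\dd t .
\]
On the space of $H^1$-paths in a closed Riemannian manifold $V$ whose pair of endpoints lies in a closed submanifold of $V\times V$, the energy satisfies the Palais--Smale condition \cite{Gv}.
We use two standard consequences, see \cite{Pa}.
The minimax value of $E_r$ over a nonempty homotopy invariant family of loops in $\mathcal P$ is a critical value.
Moreover, each component of an open sublevel set of $E_r$ contains a local minimum.

The geodesics of $g_r$ were studied by Sasaki \cite{Sa}.
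We derive the description that we need in the course of the next proof.

\begin{lemma}\label{lem.critical}
Let $r\ge1/\sqrt2$ and let $c=(x,y)\in\mathcal P$ be a critical point of $E_r$ with $E_r(c)<1+r^2$.

Then $x$ is constant and $y$ runs $m\ge0$ times through a great circle of $S(x^\perp)$.
In particular, $E_r(c)=4m^2$.
\end{lemma}

\begin{proof}
The curve $c$ is a geodesic.
Since $c(0)$ may be varied along its fiber over $G$, we have $\alpha(\dot c(0))=0$.
Let $u\wedge x$ denote the skew-symmetric map $\xi\mapsto\ip x\xi u-\ip u\xi x$.
The group $\mathrm{SO}(n+1)$ acts isometrically on $(V,g_r)$, so by conservation of momentum
\[
A=\dot x\wedge x+r^{-2}\,\dot y^\perp\wedge y
\]
is constant along $c$.
Applying $A$ to $x$ and $y$ gives $\dot x=Ax$ and $\dot y=Ay+(1-r^{-2})\dot y^\perp$.
Write $(x_0,y_0)=c(0)$, $u=\dot x(0)$ and $w=\dot y^\perp(0)$.
The first equation shows that $x(t)=e^{tA}x_0$ and $\dot x\wedge x=e^{tA}(u\wedge x_0)e^{-tA}$.
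Hence also $\dot y^\perp\wedge y=e^{tA}(w\wedge y_0)e^{-tA}$.
Since $\dot y^\perp=(\dot y^\perp\wedge y)y$, the second equation now yields
\[
y(t)=e^{tA}\,e^{t(1-r^{-2})\,w\wedge y_0}\,y_0 .
\]
The vectors $u$ and $w$ are orthogonal to the plane $\Pi=[c(0)]$.
So $A$ maps $\Pi$ to $\Pi^\perp$ and $\Pi^\perp$ to $\Pi$, with $Ax_0=u$ and $Ay_0=r^{-2}w$.
The boundary condition says that $(x(1),y(1))$ is a positively oriented basis of $\Pi$.

Suppose first that $\ip uw=0$.
Then $x$ and $y$ move on great circles in orthogonal planes, with speeds $\lvert u\rvert$ and $\lvert w\rvert$.
The boundary condition gives $\lvert u\rvert=j\pi$ and $\lvert w\rvert=k\pi$ with integers $j\equiv k\bmod 2$, and $E_r(c)=r^2j^2+k^2$.
If $j=1$, then $E_r(c)\ge1+r^2$.
If $j\ge2$, then $E_r(c)\ge4r^2\ge1+r^2$.
Hence $j=0$ and $k$ is even, as asserted.

It remains to exclude $\ip uw\ne0$.
In this case the singular values $a>b\ge0$ of $A|_\Pi$ are distinct, and $x_0$ and $y_0$ have nonzero components along both singular directions.
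The map $e^A$ rotates these directions by the angles $a$ and $b$ towards two orthogonal directions in $\Pi^\perp$.
So $x(1)\in\Pi$ forces $a=j\pi$ and $b=k\pi$ with integers $j>k\ge0$.
Then $e^A$ preserves $\Pi$, and the boundary condition gives
\[
(1-r^{-2})\lvert w\rvert=l\pi\qquad\text{with }l\in\Z\text{ and }j+k+l\text{ even}.
\]
From $a^2+b^2=\lvert u\rvert^2+r^{-4}\lvert w\rvert^2$ we obtain
\[
E_r(c)=\frac{r^2\lvert u\rvert^2+\lvert w\rvert^2}{\pi^2}=r^2(j^2+k^2)+\frac{l\,\lvert w\rvert}{\pi}.
\]
Recall that $w\ne0$.
\begin{itemize}[label=$\triangleright$]
\item If $r>1$, then $l\ge1$ and $\lvert w\rvert>\pi$, so $E_r(c)>r^2+1$.
\item If $r=1$, then $l=0$ and $j\ge2$, so $E_r(c)\ge4$.
\item If $\frac12\le r^2<1$, we use $\lvert w\rvert=r^2\lvert Ay_0\rvert<r^2j\pi$.
It implies $1\le\lvert l\rvert<(1-r^2)j\le j/2$.
Thus $j\ge3$ and $E_r(c)>\frac12r^2j^2>1+r^2$.
\end{itemize}
Each case contradicts the assumption on $E_r(c)$.
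\end{proof}

\begin{proposition}\label{prop.angle}
Let $r\ge1/\sqrt2$ and $\mathcal U=\{c\in\mathcal P\mid E_r(c)<1+r^2\}$.

Then $\sigma$ has a continuous lift $\tilde\sigma\colon\mathcal U\to\R$ which changes sign when paths are reversed.
\end{proposition}

\begin{proof}
Call a loop in $\mathcal P$ \emph{winding} if $\sigma$ has nonzero degree on it, and suppose that $\mathcal U$ contains a winding loop.
For $s\ge r$ let $\omega(s)$ be the infimum of $\max E_s$ over all winding loops in $\mathcal P$.
This is a critical value of $E_s$, and $\omega(r)<1+r^2$.
The function $\omega$ is continuous, because $E_s\le E_{s'}\le(s'/s)^2E_s$ for $s\le s'$.
Every winding loop contains a path with $\sigma=\pi$, whose $x$-component joins antipodal points.
Hence $\omega(s)\ge s^2$.

The set $\{s\ge r\mid\omega(s)=\omega(r)\}$ is closed.
Near each of its points we have $\omega(s)<1+s^2$, so that $\omega$ takes values in the discrete set $\{4m^2\}$ by Lemma~\ref{lem.critical}.
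The set is therefore also open in $[r,\infty)$.
Thus $\omega$ is constant, which contradicts $\omega(s)\ge s^2$.
So $\mathcal U$ contains no winding loop, and $\sigma$ has a continuous real lift on $\mathcal U$.

The critical points in Lemma~\ref{lem.critical} with $m\ge1$ are not local minima, since a great circle in a sphere of dimension $n-1\ge2$ can be pushed to nearby shorter circles.
Hence every component of $\mathcal U$ contains a constant path.
The constant paths form a connected set, so $\mathcal U$ is connected, and we can choose the lift $\tilde\sigma$ to vanish on them.
If $\bar c$ denotes the reversed path, then $\tilde\sigma(c)+\tilde\sigma(\bar c)$ is continuous, takes values in $2\pi\Z$ and vanishes on constant paths.
It therefore vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.B}]
Suppose that the Lipschitz constant of $F$ is less than $\sqrt{1+r^2}$.
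This remains true after a suitable smoothing of $F$ and a $C^1$-small perturbation.
Since $\dim G=2n-2>n$, we may thus assume by transversality that $F$ is smooth and that $[F(p)]\ne[F(-p)]$ for all $p$.

The compact set $\Sigma=\{(p,q)\mid[F(p)]=[F(q)]\}$ then contains no antipodal pair.
For $(p,q)\in\Sigma$ let $\gamma_{pq}\colon[0,1]\to\S^n$ be the shortest geodesic from $p$ to $q$.
The path $F\circ\gamma_{pq}$ lies in $\mathcal U$ and depends continuously on $(p,q)$.
By Proposition~\ref{prop.angle}, the continuous function $T(p,q)=\tilde\sigma(F\circ\gamma_{pq})$ satisfies $T(q,p)=-T(p,q)$ and
\begin{equation}\label{eq.T}
F(q)=e^{iT(p,q)}F(p)\qquad\text{for }(p,q)\in\Sigma .
\end{equation}
By Tietze's theorem and antisymmetrization, $T$ extends to a continuous antisymmetric function on $\S^n\times\S^n$.
Now apply Lemma~\ref{lem.pairs} to $\Psi(p,q)=e^{iT(p,q)/2}F(p)$.
We obtain $p$ and $q$ with $F(q)=-e^{iT(p,q)}F(p)$.
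This pair lies in $\Sigma$ and violates \eqref{eq.T}.
\end{proof}

\section{Proof of Theorem~\ref{thm.C}}

We make $\dd y$ almost parallel to $x$, without any bound on $\dd x$.
The method is convex integration in the sense of Gromov \cite{Gr}, and here the corrugations can be written down explicitly.
All norms in this section are supremum norms on $\S^n$.

\begin{lemma}\label{lem.corrugation}
Let $x,y\colon\S^n\to\R^{n+1}$ and $t\colon\S^n\to\R$ be smooth, let $\beta$ be a smooth $1$-form, and let $a\in\R^{n+1}$ and $\eta>0$.

Then there are smooth maps $x',y'\colon\S^n\to\R^{n+1}$ and a smooth $1$-form $\beta'$ such that $\lVert x'-x\rVert\le\eta$, $\lVert y'-y\rVert\le\eta$ and
\[
\big\lVert(\dd y'-x'\beta')-(\dd y-x\beta)+a\,\dd t\big\rVert\le\eta .
\]
\end{lemma}

\begin{proof}
For constants $\delta,N>0$ put
\begin{align*}
x'&=x+\delta\cos(Nt)\,a,\\
y'&=y+\frac{2\sin(Nt)}{N\delta}\,x+\frac{\sin(2Nt)}{2N}\,a,\\
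\beta'&=\beta+\frac{2\cos(Nt)}{\delta}\,\dd t .
\end{align*}
Using $2\cos^2\theta=1+\cos2\theta$, we compute
\[
(\dd y'-x'\beta')-(\dd y-x\beta)+a\,\dd t=\frac{2\sin(Nt)}{N\delta}\,\dd x-\delta\cos(Nt)\,a\beta .
\]
All three estimates hold if we choose first $\delta$ small and then $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.C}]
We may assume that $F_0=(x_0,y_0)$ is smooth.
Write $y_0=\sum_{j=1}^{n+1}t_ja_j$ in the standard basis $a_1,\dots,a_{n+1}$, so that $\dd y_0=\sum_ja_j\,\dd t_j$.
Starting from $(x_0,y_0)$ and $\beta=0$, apply Lemma~\ref{lem.corrugation} once for each pair $(a_j,t_j)$.
For any given $\eta>0$, this produces smooth $x$, $y$ and $\beta$ with
\[
\lVert x-x_0\rVert\le\eta,\qquad\lVert y-y_0\rVert\le\eta,\qquad\lVert\dd y-x\beta\rVert\le\eta .
\]
Let $P$ be the orthogonal projection onto $y^\perp$, and put $\hat x=Px/\lvert Px\rvert$ and $\hat y=y/\lvert y\rvert$.
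For small $\eta$, the map $F=(\hat x,\hat y)\colon\S^n\to V$ is well defined and uniformly close to $F_0$, hence homotopic to it.
We have
\[
\dd\hat y=\frac{P\,\dd y}{\lvert y\rvert}=\frac{\lvert Px\rvert}{\lvert y\rvert}\,\hat x\,\beta+\frac{P(\dd y-x\beta)}{\lvert y\rvert}.
\]
The first term on the right is parallel to $\hat x$, so $\lVert\dd\hat y^\perp\rVert\le\eta/(1-\eta)$.
Fix $\eta$ such that this bound is at most $\eps/2$, and then choose $r_0>0$ with $r_0\lVert\dd\hat x\rVert\le\eps/2$.
For $r\le r_0$ the differential of $F$ has norm at most $\eps$ with respect to $g_r$.
\end{proof}

\end{document}
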